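# A short proof of the fluid limit for overloaded multiclass FIFO queues with abandonment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jennings and Puha proved a functional law of large numbers for the measure-valued state of an overloaded multiclass GI/GI/1+GI queue served first-in-first-out. We give a short, self-contained proof. The strong law is applied once, to the input of the queue. The rest is deterministic: a comparison inequality controls the workload, and the state is an explicit image of the input. The proof needs no tightness or oscillation estimates and no earlier limit theorem for queues. It also removes several hypotheses of the original theorem.

## 1. Known results and what is new

Jennings and Reed [JR] proved the fluid limit for the workload of this queue, using a nonlinear reflection map and tools of Reed and Ward [RW]. Jennings and Puha [JP, Theorem 3.2] proved the fluid limit for the full measure-valued state, adapting a state descriptor of Gromoll, Robert and Zwart [GRZ]. We know of no other proof of their theorem.

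Their proof takes as given the workload limit of [JR] and a measure-valued law of large numbers from [GW]. It establishes compact containment, asymptotic regularity and oscillation bounds, and then identifies the subsequential limits. This program is carried out twice, for an auxiliary process of residual deadlines and for the state itself [JP, §§5–6]. Tightness followed by identification of limits is also the method of recent work on related models, such as [GPF].

**What is new** is the proof in Section 3, which replaces all of this, including the two imported theorems. It rests on three observations.

1. The fluid that completes service at any one instant carries no work, and hence has no mass (Lemma 1).
2. Admitting jobs according to the *fluid* workload, rather than the true workload, removes the feedback from the system. By monotonicity, the error of this simpler system bounds the error of the true workload (Lemma 2).
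3. Given the workload, the state is an explicit image of the input. Observation 1 is what the continuous mapping theorem needs in order to pass to the limit (Lemma 3).

The same proof gives a stronger statement. It needs no moment conditions on the initial state or the deadlines, and no bound on the initial workload by the largest deadline. Arrivals need not be renewal, and a job's service time and deadline may be dependent. Section 4 recovers the other two main results of [JP], which concern the fluid model.

The model and the fluid equations are those of [JR] and [JP], and the monotone function $w(s)+s$ already appears in [JP]. Analyzing waiting jobs as in an infinite-server queue is a familiar device; see Liu and Whitt [LW]. Lemma 2 uses the classical last-crossing argument for one-dimensional comparison. We use no result from these papers.

## 2. The model and the theorem

Let $\mathbf M$ be the space of finite Borel measures on $\mathbb R_+^2$, with the weak topology, and write $\langle f,\nu\rangle=\int f\,d\nu$. For $B\subset\mathbb R_+^2$ put $B_t=B+(t,t)$. Let
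$$C=\{(x,y)\in\mathbb R^2:\min(x,y)=0\}$$
be the boundary of the quadrant. For $f\in C_b(\mathbb R_+^2)$, let $f^\circ:\mathbb R^2\to\mathbb R$ equal $f$ on $(0,\infty)^2$ and $0$ elsewhere. Then $f^\circ$ is bounded, and continuous at every point outside $C$.

### Primitives

Jobs of class $k\in\{1,\dots,K\}$ arrive at times $0<t_{k,1}\le t_{k,2}\le\cdots$. Their counting process satisfies $E_k(t)/t\to\lambda_k\in(0,\infty)$ almost surely.

The $i$th job of class $k$ has service time $v_{k,i}$ and deadline $d_{k,i}$. For each $k$, these pairs are i.i.d. with law $\pi_k$ on $(0,\infty)^2$. Service times have finite mean, and the deadline law $\Gamma_k$ has no atoms. Put
$$H(x)=\sum_k\lambda_k\,\mathbb E\big[v_{k,1}\mathbf 1\{d_{k,1}>x\}\big],\qquad x\in\mathbb R.$$
This function is bounded, continuous and nonincreasing. We assume overload: $H(0)>1$.

In [JP] the arrivals are renewal and all the primitive sequences are independent. Then $H(x)=\sum_k\rho_k\Gamma_k((x,\infty))$, where $\rho_k=\lambda_k\mathbb E v_{k,1}$.

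### The $n$th system

Arrival times and service times are divided by $n$, and deadlines are unchanged. We record the input, and its prospective limit, as measures in the variables $(s,v,d)$:
$$N_k^n=\frac1n\sum_i\delta_{(t_{k,i}/n,\;v_{k,i},\;d_{k,i})},\qquad N_k=\lambda_k\,ds\,\pi_k(dv,dd).$$

A job is eventually served exactly when its deadline exceeds the workload it finds. Call such a job *admitted*. The workload $W^n\ge0$ is therefore given by
$$W^n(t)=W^n(0)+\sum_k\int v\,\mathbf 1\{s\le t,\ d>W^n(s-)\}\,dN_k^n-\int_0^t\mathbf 1\{W^n(s)>0\}\,ds.\tag{1}$$
We set $W^n(0-)=W^n(0)$.

Each job is represented by a point whose coordinates are its residual virtual sojourn time and its residual patience time. A job with data $(s,v,d)$ starts at $(W^n(s),p^n)$, where
$$p^n=p^n(s,v,d)=d+\frac vn\,\mathbf 1\{d>W^n(s-)\}.$$
All points, including those present at time $0$, move with velocity $(-1,-1)$ and disappear on reaching $C$. The scaled state $\bar Z^n(t)\in\mathbf M^K$ gives each point mass $1/n$. Thus
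$$\langle f,\bar Z_k^n(t)\rangle=\int f^\circ(x-t,y-t)\,d\bar Z_k^n(0)+\int\mathbf 1\{s\le t\}\,f^\circ\big(W^n(s)+s-t,\ p^n+s-t\big)\,dN_k^n.\tag{2}$$
Equations (1) and (2) are the definitions of [JP, §2], written as integrals.

### The fluid model

The *fluid path* started from $(\vartheta,a)\in\mathbf M^K\times\mathbb R_+$ is the pair $(\zeta,w)$ given by
$$w(t)=a+\int_0^tH(w(s))\,ds-t,\tag{3}$$
$$\zeta_k(t)(B)=\vartheta_k(B_t)+\lambda_k\int_0^t(\delta_{w(s)}\times\Gamma_k)(B_{t-s})\,ds\tag{4}$$
for Borel $B\subset\mathbb R_+^2$. Lemma 1 shows that it is well defined. In [JP], $\delta_{w(s)}$ is replaced by zero when $w(s)=0$. This makes no difference, since we show that $w(s)>0$ for $s>0$.

**Theorem.** *Suppose that $(\bar Z^n(0),W^n(0))\Rightarrow(\vartheta,a)$ in $\mathbf M^K\times\mathbb R_+$, where the limit may be random and almost surely satisfies*
$$\vartheta_k(C_t)=0\quad\text{for all $k$ and all } t\ge0.\tag{5}$$
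*Then $(\bar Z^n,W^n)\Rightarrow(\zeta,w)$ in $D([0,\infty),\mathbf M^K\times\mathbb R_+)$ with the $J_1$ topology, where $(\zeta,w)$ is the fluid path started from $(\vartheta,a)$. This path is almost surely continuous.*

To compare with [JP], let
$$w_\vartheta=\sup\Big\{x\ge0:\sum_k\vartheta_k([x,\infty)\times\mathbb R_+)>0\Big\},\qquad\sup\emptyset=0.$$
Let $\mathbf I$ be the set of $\vartheta\in\mathbf M^K$ such that:

- (I.1) no $\vartheta_k$ charges a horizontal or vertical line;
- (I.2) $w_\vartheta<\infty$;
- (I.3) $H(x)>0$ for all $x<w_\vartheta$, that is, $w_\vartheta$ does not exceed the largest possible deadline.

Theorem 3.2 of [JP] assumes $(\bar Z^n(0),W^n(0))\Rightarrow(\vartheta,w_\vartheta)$ with $\vartheta\in\mathbf I$ almost surely, together with several moment conditions. It concludes that $\bar Z^n\Rightarrow\zeta$. Since (I.1) implies (5), it is a special case of the theorem above.

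## 3. Proof

We use the strong law of large numbers, Peano's existence theorem, and Skorokhod's representation theorem [K, Theorem 4.30]. The last says that random elements of a Polish space that converge in distribution have copies that converge almost surely. We also use two standard facts.

**(A)** *Let finite measures $\nu_n$ converge weakly to $\nu$ on a Polish space, and let $g_n,g$ be uniformly bounded Borel functions. Suppose that, for $\nu$-almost every $z$, we have $g_n(z_n)\to g(z)$ whenever $z_n\to z$. Then $\int g_n\,d\nu_n\to\int g\,d\nu$.*

This is the extended continuous mapping theorem [K, Theorem 4.27]. It is trivial if $\nu=0$. Otherwise, normalize the measures and apply Skorokhod's theorem and bounded convergence.

**(B)** *Let $\phi_n,\phi$ map $[0,T]$ into a metric space, with $\phi$ continuous. If $\phi_n(t_n)\to\phi(t)$ whenever $t_n\to t$, then $\phi_n\to\phi$ uniformly.*

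Indeed, if uniform convergence failed, a convergent subsequence of the offending times would contradict the hypothesis.

### 3.1. The fluid path

**Lemma 1.** *Equation (3) has a unique solution, and $w(t)>0$ for $t>0$. For all $t$ and $k$, the set*
$$\Delta_t=\{(s,v,d):(w(s)+s-t,\ d+s-t)\in C\}$$
*is $N_k$-null. If (5) holds, then $\zeta$ is continuous, and for $f\in C_b(\mathbb R_+^2)$,*
$$\langle f,\zeta_k(t)\rangle=\int f^\circ(x-t,y-t)\,d\vartheta_k+\int\mathbf 1\{s\le t\}\,f^\circ\big(w(s)+s-t,\ d+s-t\big)\,dN_k.\tag{6}$$

*Proof.* Since $H$ is bounded and continuous, Peano's theorem gives a global $C^1$ solution of $w'=H(w)-1$ with $w(0)=a$. Since $H$ is nonincreasing, any two solutions of this differential equation satisfy $\frac{d}{dt}(w-\tilde w)^2\le0$. So $w$ is unique and depends continuously on $a$.

Suppose $w(t)\le0$ for some $t>0$. Then $w$ attains its minimum over $[0,t]$ at some $r>0$, where $w(r)\le0$ and $w'(r)\le0$. This contradicts $w'(r)=H(0)-1>0$.

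Put $V(s)=w(s)+s$, so that $V'=H(w)\ge0$. Then
$$\Delta_t=\{\min(V(s),\,s+d)=t\}\subset\{s+d=t\}\cup\{V(s)=t,\ d>w(s)\}.$$
The first set on the right is null by Fubini's theorem. For the second,
$$\sum_k\int v\,\mathbf 1\{V(s)=t,\ d>w(s)\}\,dN_k=\int_{\{V=t\}}H(w(s))\,ds=\int_{\{V=t\}}V'(s)\,ds=0,$$
because $\{V=t\}$ is an interval, possibly degenerate or empty, on which $V$ is constant. Since $v>0$ almost everywhere, the second set is null too.

Equation (4) says that $\zeta_k(t)$ is the restriction to $\mathbb R_+^2$ of the sum of two image measures. One is the image of $\vartheta_k$ under $(x,y)\mapsto(x-t,y-t)$. The other is the image of $\mathbf 1\{s\le t\}N_k$ under $(s,v,d)\mapsto(w(s)+s-t,\,d+s-t)$. By (5) and $N_k(\Delta_t)=0$, neither charges $C$. This gives (6).

As functions of time, the integrands in (6) are continuous at $t$ outside the null sets $C_t$ and $\{s=t\}\cup\Delta_t$, respectively. So $\zeta$ is continuous by dominated convergence. ∎

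### 3.2. Deterministic convergence

In this subsection nothing is random. Let each $N_k^n$ be any sum of atoms of mass $1/n$ in $(0,\infty)^3$, with finitely many in each set $S_T=[0,T]\times\mathbb R_+^2$. Define $W^n$ and $\bar Z^n$ by (1) and (2). Assume that $(\bar Z^n(0),W^n(0))\to(\vartheta,a)$, that (5) holds, and that
$$(1+v)N_k^n\to(1+v)N_k\quad\text{weakly on $S_T$, for all $k$ and all }T\in\mathbb N.\tag{7}$$
By (7), fact (A) applies to $N_k^n\to N_k$ on $S_T$ with integrands bounded by a constant multiple of $1+v$. Fix $T\in\mathbb N$.

**Lemma 2.** *$W^n\to w$ uniformly on $[0,T]$.*

*Proof.* For a continuous function $h$ on $[0,T]$, let
$$A_h^n(t)=\sum_k\int v\,\mathbf 1\{s\le t,\ d>h(s)\}\,dN_k^n.$$
This is the work that would be admitted by time $t$ if arriving jobs saw the workload $h$. The set $\{s=t\}\cup\{d=h(s)\}$ is $N_k$-null, since $\Gamma_k$ has no atoms. So (A) gives $A_h^n(t_n)\to\int_0^tH(h(s))\,ds$ whenever $t_n\to t$. By (B), the convergence is uniform on $[0,T]$.

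We use this twice. For $h=0$, the function $A_0^n$ is the total offered work. Its uniform limit is continuous, so its largest jump $j_n$ on $[0,T]$ tends to $0$. The jumps of $W^n$ there lie in $[0,j_n]$. For $h=w$, equation (3) gives
$$e_n:=\sup_{t\le T}\big|A_w^n(t)-(w(t)-a+t)\big|\to0.$$
Put $D=W^n-w$. It suffices to prove that
$$|D(t)|\le|D(0)|+j_n+2e_n\qquad(0\le t\le T).\tag{8}$$

Suppose $D(t)>0$. Let $r=\sup\{u\le t:D(u)\le0\}$, with $\sup\emptyset=0$. Either $r=0$, or $D(r)\le0$, or $D(r-)\le0$. In each case $D(r)\le|D(0)|+j_n$.

For $u\in(r,t]$ we have $W^n(u)>w(u)\ge0$, and hence $W^n(u-)\ge w(u)$. So on $(r,t]$ the server is busy, and every admitted job is also counted by $A_w^n$. Therefore
$$W^n(t)-W^n(r)\le A_w^n(t)-A_w^n(r)-(t-r)\le w(t)-w(r)+2e_n.$$
Thus $D(t)\le D(r)+2e_n$, which gives (8).

Suppose instead that $D(t)<0$, and let $r=\sup\{u\le t:D(u)\ge0\}$. Then $D(r)\ge-|D(0)|$, because $D$ has no downward jumps. For $u\in(r,t]$ we have $W^n(u-)\le w(u)$. So on $(r,t]$ every job counted by $A_w^n$ is admitted, while the server does at most $t-r$ units of work. Therefore
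$$W^n(t)-W^n(r)\ge A_w^n(t)-A_w^n(r)-(t-r)\ge w(t)-w(r)-2e_n,$$
which again gives (8). ∎

**Lemma 3.** *$\bar Z^n\to\zeta$ uniformly on $[0,T]$.*

*Proof.* Let $t_n\to t$ in $[0,T]$, and fix $k$ and $f\in C_b(\mathbb R_+^2)$. By (B) and the continuity of $\zeta$, it suffices to show that each integral in (2), at time $t_n$, converges to the corresponding integral in (6).

For the first integral, let $(x_n,y_n)\to(x,y)\notin C_t$. Then
$$f^\circ(x_n-t_n,\,y_n-t_n)\to f^\circ(x-t,\,y-t).$$
Since $\vartheta_k(C_t)=0$, fact (A) applies.

For the second, let $(s_n,v_n,d_n)\to(s,v,d)$ in $S_T$. Then $W^n(s_n)\to w(s)$ by Lemma 2. Also $p^n(s_n,v_n,d_n)\to d$, because $v_n/n\to0$. So the integrands converge along this sequence unless $(s,v,d)\in\{s=t\}\cup\Delta_t$. That set is $N_k$-null by Lemma 1, so (A) applies again. ∎

### 3.3. Proof of the theorem

We first check that the random input satisfies (7) almost surely. Consider the countably many functions
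$$g(v,d)=(1+v)\mathbf 1\{v\le b,\ d\le c\},\qquad b,c\in\mathbb Q_+\cup\{\infty\}.$$
Combine the strong law for the sequences $(g(v_{k,i},d_{k,i}))_{i\ge1}$ with $E_k(t)/t\to\lambda_k$. Almost surely, for all these $g$, all $k$ and all $u\ge0$,
$$\int\mathbf 1\{s\le u\}\,g\,dN_k^n=\frac1n\sum_{i\le E_k(nu)}g(v_{k,i},d_{k,i})\longrightarrow\lambda_ku\int g\,d\pi_k.$$
Thus the total masses of the measures in (7) converge, and so do their distribution functions on a dense set. This is weak convergence.

Now regard $Y^n=\big((1+v)N_k^n|_{S_T}\big)_{k\le K,\,T\in\mathbb N}$ as a random element of a countable product of Polish spaces. It converges almost surely to a constant. Hence the triples $(\bar Z^n(0),W^n(0),Y^n)$ converge in distribution, whatever the dependence among their components. By Skorokhod's theorem, replace them by copies that converge almost surely.

This replacement does not change the laws in the theorem. The path $(\bar Z^n,W^n)$ is a measurable function of the triple, computed from (1) and (2) by recursion over the arrival times. The fluid path is a measurable function of $(\vartheta,a)$, by (6) and the continuous dependence of $w$ on $a$.

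The copies almost surely satisfy the assumptions of §3.2. By Lemmas 2 and 3, $(\bar Z^n,W^n)\to(\zeta,w)$ uniformly on compact time intervals, almost surely. This implies convergence in distribution in the $J_1$ topology. The limit is continuous by Lemma 1. ∎

## 4. The other results of Jennings and Puha

The proof of the fluid limit is complete. We now also derive [JP, Theorems 3.1 and 3.3]. In this section the fluid path from $\vartheta\in\mathbf I$ always uses $a=w_\vartheta$. We call $\vartheta$ *invariant* if $\zeta\equiv\vartheta$.

**Proposition.**

*(i) For $\vartheta\in\mathbf I$, the fluid path exists and is unique and continuous. For every $t$, we have $w_{\zeta(t)}=w(t)$, and no $\zeta_k(t)$ charges a horizontal or vertical line.*

*(ii) The invariant states in $\mathbf I$ are exactly the states $\theta^a$ with $H(a)=1$, where*
$$\theta_k^a(B)=\lambda_k\int_0^\infty(\delta_a\times\Gamma_k)(B_u)\,du.$$

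The integrand vanishes for $u>a$, so these measures are finite. The interval $\{H=1\}$ is written $[w_l,w_u]$ in [JP].

*Proof.* (i) Existence, uniqueness and continuity follow from Lemma 1. We use the two image measures and the nondecreasing function $V(s)=w(s)+s$ from its proof.

At time $t$, initial mass has first coordinate at most $V(0)-t$. Mass that arrived at time $s\le t$ has first coordinate $V(s)-t$. Hence $w_{\zeta(t)}\le V(t)-t=w(t)$, with equality at $t=0$ by definition.

For $t>0$ and small $\varepsilon>0$, the set $\{t-\varepsilon\le s\le t,\ d>\varepsilon\}$ has positive $N_k$-measure. It is mapped into $[V(t-\varepsilon)-t,\infty)\times(0,\infty)$. Since $V(t-\varepsilon)-t\to w(t)>0$ as $\varepsilon\downarrow0$, we get $w_{\zeta(t)}=w(t)$.

The initial mass charges no horizontal or vertical line, by (I.1). The arriving mass charges no horizontal line, because $\Gamma_k$ has no atoms. It charges no vertical line provided $V$ is strictly increasing, so it suffices to show that $H(w(s))>0$ for $s>0$.

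Suppose $H(w(s))=0$. Then $w(s)\ge w(0)$ by (I.3), so $w$ attains its maximum over $[0,s]$ at some $r>0$, where $w'(r)\ge0$. But $H(w(r))\le H(w(s))=0$ gives $w'(r)=-1$, a contradiction.

(ii) If $\vartheta$ is invariant, then $w\equiv a$ by (i), so $H(a)=1$. For $t>a$, the first term of (4) vanishes and the second equals $\theta_k^a(B)$. Hence $\vartheta=\theta^a$.

Conversely, let $H(a)=1$, so that $a>0$. The formula for $\theta^a$ shows that it charges no horizontal or vertical line, and that $w_{\theta^a}=a$ because deadlines are positive. Also $H(x)\ge1$ for $x<a$. Thus $\theta^a\in\mathbf I$, and its fluid workload is $w\equiv a$. Since $(B_t)_u=B_{t+u}$, the right side of (4) is
$$\lambda_k\int_t^\infty(\delta_a\times\Gamma_k)(B_u)\,du+\lambda_k\int_0^t(\delta_a\times\Gamma_k)(B_u)\,du=\theta_k^a(B).$$
So $\theta^a$ is invariant. ∎
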